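\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{Quantum branching programs beat the Ne\v ciporuk lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ne\v ciporuk bound, stated in terms of the VC-dimension, holds for probabilistic formulae and, as Klauck has shown, for quantum formulae. We show that quantum branching programs break this bound. This gives unconditional polynomial gaps between quantum and probabilistic acyclic branching programs, with no restriction on the width or on the order and number of reads. Every Boolean function on $m$ variables has a bounded error quantum branching program of size $O(m^22^{2m/3})$, while almost all functions need probabilistic size $\Omega(2^m/m)$. An explicit total function on $N$ variables has quantum size $O(N^{5/3}\log N)$ and probabilistic size $\Omega(N^2/\log^3N)$. Indirect storage access has quantum size $O(N^{2-\delta})$ for some $\delta>0$. Regarding circuits of fan-in two, we give an explicit total function with quantum depth $\log N+O(1)$ and probabilistic depth at least $(4/3)\log N-O(1)$. The factor becomes $3/2$ if the quantum circuit may use a fixed entangled state.
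\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{}{Quantum Branching Programs and the Ne\v ciporuk Method}

\section{Introduction}

A proof that quantum computers need fewer resources than classical ones has to contain a classical lower bound. For this reason most unconditional separations concern queries, communication, or devices with restricted access to their input. In general nonuniform models few lower bound methods are available. The best known one is due to Ne\v ciporuk \cite{N66}. It gives near-quadratic bounds for formulae and for branching programs, the models that capture depth and space.

Klauck \cite{K07} recast this method in terms of one-way communication. He showed that a version based on the VC-dimension holds for probabilistic formulae, and that the same bound holds for the quantum formulae of Yao \cite{Y93}, improving on Roychowdhury and Vatan \cite{RV01}. For instance, the indirect storage access function $ISA$ has formula size $\Theta(N^2/\log N)$ in all three modes of computation. He asked whether quantum and probabilistic formula size can be separated, and what is gained by giving a formula an entangled state. Behind both problems lies a more general one: can quantum computation get polynomially below a classical lower bound in one of these general models? In this paper we show that it can.

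Our main results concern branching programs. Quantum branching programs were introduced in \cite{NHK00,AGK01}, and Sauerhoff and Sieling \cite{SS05} related them to nonuniform quantum space. They are known to outperform classical programs when both are required to be ordered \cite{NHK00,AGK01,SS05}, read-once \cite{S05}, or of very small width \cite{AMP02,M21}. The functions used there have small classical programs once the restriction is lifted. To our knowledge no polynomial gap was known without such restrictions, even for a nonexplicit function.

We first show that a quantum program can look up a bit in a table of length $n$ with about $n^{2/3}$ nodes that read the address. A probabilistic program needs about $n$ such nodes, and this is the fact on which the Ne\v ciporuk method rests. The table is stored in $n^{1/3}$ orthogonal matrices of dimension about $n^{1/3}$, in such a way that each bit of the table is a signed sum of one entry from every matrix. The program accumulates this sum as a phase. It follows that every function on $m$ variables has quantum size $O(m^22^{2m/3})$ (Theorem~\ref{thm:all}). So for almost all functions the probabilistic size is, up to logarithmic factors, at least the $3/2$ power of the quantum size.

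We then make the table part of the input. This gives an explicit total function with quantum size $O(N^{5/3}\log N)$ and probabilistic size $\Omega(N^2/\log^3N)$ (Corollary~\ref{cor:gap}). Here every node of the quantum program has at most two successors, so the gap remains if edges are counted instead of nodes. We also get a smaller polynomial gap for $ISA$ itself (Theorem~\ref{thm:isa}). A weaker Ne\v ciporuk bound does hold for quantum programs (Theorem~\ref{thm:qlower}). It shows that the exponents $2/3$ and $5/3$ cannot be lowered below $1/2$ and $3/2$. We do not determine the exact exponents.

Finally we consider depth. Bravyi, Gosset, and K\"onig \cite{BGK18} separate constant quantum depth from constant classical depth by a relation. A Boolean function cannot do this, since one output bit of a constant depth circuit depends on $O(1)$ inputs. We combine Klauck's method with a recent theorem of Gavinsky \cite{G26} on one-way communication, and obtain total functions whose classical depth exceeds the quantum depth by a factor $4/3$, or by a factor $3/2$ in the presence of an entangled state (Theorem~\ref{thm:depth}). This answers the depth versions of Klauck's two questions. It does not decide them for formulae of fan-out one.

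In \S 2 we fix the models and collect the known results we need. \S 3 contains the lower bounds. In \S 4 we describe the table lookup, and in \S 5 we apply it to explicit functions. \S 6 deals with depth, and \S 7 lists open problems.

\section{Preliminaries}

Logarithms are to base 2. For a matrix, $\|\cdot\|$ is the operator norm, and a contraction is an operator of norm at most 1. Bounded error means error at most $1/3$ on every input.

\subsection{The VC-dimension and one-way communication}

\begin{definition}
Let $f$ be a Boolean function and $S$ a set of its variables. In the communication problem $f_S$ Bob holds the variables in $S$ and Alice holds the others. $R^{pub}(f_S)$ is the least length of a message from Alice to Bob that lets him compute $f$ with bounded error, using public coins.

$VC(f_S)$ is the largest number of assignments to $S$ on which every pattern of function values is realized by some assignment to the other variables.
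\end{definition}

The first of the following facts is from \cite{KNR99}. The second is a special case of Sauer's lemma \cite{S72}.

\begin{fact}\label{f:knr}
$R^{pub}(f_S)=\Omega(VC(f_S))$.
\end{fact}

\begin{fact}\label{f:sauer}
Let $n=2^{|S|}\ge2$. If at least $2^{n-1}$ different functions on $S$ arise from $f$ by fixing the other variables, then $VC(f_S)\ge n/2$.
\end{fact}

\subsection{Branching programs}

\begin{definition}
A deterministic branching program is a directed acyclic graph with a start node. Sinks are labeled $0$ or $1$. Every other node is labeled by a variable and has one outgoing edge for each value of that variable. The size is the number of nodes.

A probabilistic branching program is a probability distribution on deterministic ones. Its size is their expected size.
\end{definition}

This is the analogue of the strong probabilistic formulae of \cite{K07}. It includes acyclic programs in which every node picks a successor with arbitrary probabilities depending on the bit read. No node is visited twice, so all these choices can be drawn in advance.

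\begin{definition}
A quantum branching program has levels $V_0,\ldots,V_\ell$ of nodes, where $V_0$ contains only the start node. Some nodes, including all of $V_\ell$, are sinks labeled $0$ or $1$. Nodes are orthonormal basis vectors. Step $i$ maps the span of the nonsinks of $V_{i-1}$ into the span of $V_i$. It is either a fixed isometry, or a query
\[\ket v\mapsto(-1)^{x(v)}\ket{v'},\]
where $v\mapsto v'$ is injective and the label $x(v)$ is a variable or the constant $0$. After each step it is measured whether a sink has been reached, and if so its label is the output. The size is $\sum_i|V_i|$.
\end{definition}

These programs are a leveled special case of those in \cite{SS05}. We describe them as computations on a register whose basis states are the nonsinks of the current level. The size is then the sum of the dimensions of the register over all steps. We use the following terms.

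\begin{remunerate}
\item We may \emph{append} a subregister in state $\ket0$. To \emph{release} a subregister is to turn all basis states in which it is nonzero into $0$-sinks. On the unnormalized state of the continuing computation this is the projection of the subregister on $\ket0$.
\item A query between two Hadamard gates maps a qubit $\ket e$ to $\ket{e\oplus x_i}$. We call this \emph{reading} $x_i$. Reading it again erases it.
\item A step is \emph{sparse} if every node has at most two successors. Queries, permutations of the basis, diagonal matrices, one-qubit gates, and rotations of two basis states are sparse.
\end{remunerate}

Different basis states may query different variables in the same step. Hence a procedure can be controlled by other parts of the register without additional steps.

\subsection{Random matrices and sign patterns}

We need the matrix Bernstein inequality \cite[Theorem 1.6]{T12}.

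\begin{fact}\label{f:bern}
Let $X_c$ be independent real $W\times W$ matrices with mean zero and $\|X_c\|\le R$. Assume that $\sum_cE[X_cX_c\tr]$ and $\sum_cE[X_c\tr X_c]$ have norm at most $\sigma^2$. Then for $s\ge0$
\[\Pr\Big[\big\|\textstyle\sum_cX_c\big\|\ge s\Big]\le 2W\exp\Big(-\dfrac{s^2/2}{\sigma^2+Rs/3}\Big).\]
\end{fact}

We also use Warren's theorem \cite{W68} in the form given in \cite{GJ95}.

\begin{fact}\label{f:warren}
Any $r$ real polynomials of degree at most $D$ in $p\le r$ variables take at most $(8eDr/p)^p$ different sign patterns.
\end{fact}

\section{Lower bounds for branching programs}

In this section $f$ has disjoint sets of variables $S_1,\ldots,S_K$ with $VC(f_{S_i})\ge d$ for all $i$, and $d$ exceeds a suitable absolute constant. Both arguments below adapt known ones.

\subsection{Probabilistic programs}

The first part of the next theorem carries the proof of \cite[Theorem 3.5]{K07} over to branching programs. The second part is the usual counting bound.

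\begin{theorem}\label{thm:plower}
Every bounded error probabilistic branching program for $f$ has size $\Omega(Kd/\log d)$.

Almost all functions on $m$ variables need bounded error probabilistic branching programs of size $\Omega(2^m/m)$.
\end{theorem}

\begin{proof}
Let $h_i$ be the expected number of nodes labeled by a variable from $S_i$. To compute $f_{S_i}$ the players draw a deterministic program with their public coins. If it has more than $12h_i$ such nodes, which happens with probability at most $1/12$, Bob outputs $0$. Otherwise Alice considers the start node and each edge leaving an $S_i$-node. From there she follows the program to the next $S_i$-node or sink, and sends the number of that node or the label of that sink. Bob can then finish the computation.

The error is at most $5/12$, and $O(1)$ repetitions reduce it to $1/3$. By Fact~\ref{f:knr} we get $d=O((h_i+1)\log(h_i+2))$, so $h_i=\Omega(d/\log d)$. Now sum over $i$.

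If a function has probabilistic size $s$, then by averaging some deterministic program of size at most $12s$ agrees with it on a $7/12$ fraction of the inputs. There are $2^{O(s\log(sm))}$ such programs. By Hoeffding's inequality each has this much agreement with a random function with probability at most $\exp(-2^m/72)$. A union bound gives the second statement.
\qquad\end{proof}

The randomized programs of \cite{SS05} have fair coin nodes, which count towards the size, and may contain cycles. There are only $2^{O(s\log(sm))}$ of them of size $s$, so the second statement holds for them too. The first statement is proved for acyclic programs only.

\subsection{Quantum programs}

Here we count sign patterns, as was done for quantum formulae in \cite{RV01}.

\begin{theorem}\label{thm:qlower}
Every bounded error quantum branching program for $f$ has size $\Omega(K\sqrt{d/\log d})$.

Almost all functions on $m$ variables need bounded error quantum branching programs of size $\Omega(2^{m/2}/\sqrt m)$.
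\end{theorem}

\begin{proof}
Let $S$ be a set of variables, and number the nodes labeled from $S$ as $1,\ldots,h$ in the order of their levels. Fix the other variables. For an assignment $y$ to $S$ let $s_v$ be the sign applied at node $v$, and let $\alpha_v$ be the unnormalized amplitude arriving there. Sorting paths by the last $S$-node they have passed gives
\[\alpha_v=\beta_{v0}+\sum_{u<v}\beta_{vu}s_u\alpha_u,\]
with numbers $\beta_{vu}$ that do not depend on $y$. In the same way the vector of amplitudes arriving at the $1$-sinks is $\phi_0+\sum_us_u\alpha_u\phi_u$, with vectors $\phi_u$ that do not depend on $y$. Its squared norm is the acceptance probability.

Thus for each $y$ the acceptance probability minus $1/2$ is a polynomial of degree at most $2h+1$ in the real and imaginary parts of the $\beta_{vu}$ and of the inner products $\langle\phi_u,\phi_v\rangle$. We may take the number of these parameters to be $p=4(h+1)^2$. The polynomial itself is determined by $y$ and the labels of the $h$ nodes.

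For $S=S_i$ Fact~\ref{f:warren} shows that $d<p$ or $2^d\le(8e(2h+1)d/p)^p$. In both cases $d=O(p\log(h+2))$, so $h=\Omega(\sqrt{d/\log d})$. Summing over $i$ gives the first statement.

For the second let $S$ contain all variables. There are $m^h$ labelings. Fact~\ref{f:warren} with $r=2^m$ shows that programs of size at most $s\le2^{m/2}/4$ compute only $2^{O(s^2m)}$ functions.
\qquad\end{proof}

\section{Table lookup with few nodes}

Throughout \S 4 and \S 5 the integer $w$ is sufficiently large, $W=2^w$, and $Z=\{0,1\}^w$. A \emph{table} is a function $T:Z^3\to\{1,-1\}$, and an \emph{address} is a triple $y=(a,b,c)\in Z^3$.

\subsection{Storing a table in orthogonal matrices}

We apply the Hadamard transform to the third part of the address.

\begin{definition}
For a table $T$ and $\tau\in Z$ let $A_\tau$ be the $W\times W$ matrix with
\[A_\tau[a,b]=\sum_{c\in Z}(-1)^{\tau\cdot c}\,T(a,b,c).\]
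The table is $\kappa$-flat if $\|A_\tau\|\le\kappa W$ for all $\tau$.
\end{definition}

Fourier inversion and Parseval's identity give, for all $a,b,c$,
\begin{equation}\label{eq:fourier}
\sum_\tau(-1)^{\tau\cdot c}A_\tau[a,b]=W\,T(a,b,c),\qquad \sum_\tau A_\tau[a,b]^2=W^2.
\end{equation}

Every table can be made flat by two masks, each of which ignores a third of the address.

\begin{lemma}\label{lem:flat}
Let $T$ be a table, and let $g,g':Z^2\to\{1,-1\}$ be independent and uniformly random. For the table $T(a,b,c)g(a,c)g'(b,c)$, every $\tau$, and every $\kappa\ge6$,
\[\Pr[\,\|A_\tau\|>\kappa W\,]\le2We^{-\kappa}.\]
In particular this table is $4w$-flat with probability at least $1/2$. Both statements also hold for a uniformly random table.
\end{lemma}

\begin{proof}
Let $T_c$ be the matrix $T(\cdot,\cdot,c)$, and let $D_c,D'_c$ be the diagonal matrices with entries $g(\cdot,c)$ and $g'(\cdot,c)$. Then $A_\tau=\sum_cX_c$ with $X_c=(-1)^{\tau\cdot c}D_cT_cD'_c$. These matrices are independent, have mean zero, and have norm at most $W$. The matrix $E[X_cX_c\tr]$ is the diagonal part of $T_cT_c\tr$, which is $W\cdot I$. Likewise $E[X_c\tr X_c]=W\cdot I$.

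Apply Fact~\ref{f:bern} with $R=W$, $\sigma^2=W^2$, and $s=\kappa W$. The exponent is $-\kappa^2/(2+2\kappa/3)\le-\kappa$. A union bound over $\tau$ gives the second statement, since $2W^2e^{-4w}\le1/2$. Finally, if $T$ is uniformly random then so is the masked table.
\qquad\end{proof}

We index $2W\times2W$ matrices by $\{0,1\}\times Z$, so that they act on $w+1$ qubits.

\begin{definition}
Real orthogonal $2W\times2W$ matrices $O_\tau$, $\tau\in Z$, are a $\kappa$-code of $T$ if for all $\tau,a,b$
\[\Big|O_\tau[0a,0b]-\frac{A_\tau[a,b]}{\kappa W}\Big|\le2W^{-2}.\]
\end{definition}

Every $\kappa$-flat table has a $\kappa$-code. Indeed $B=A_\tau/(\kappa W)$ is a contraction, and we can take its standard dilation
\begin{equation}\label{eq:dil}
O_\tau=\begin{pmatrix}B&\sqrt{I-BB\tr}\\ \sqrt{I-B\tr B}&-B\tr\end{pmatrix}.
\end{equation}

\subsection{Adding matrix entries as phases}

By (\ref{eq:fourier}) we have to add $W$ small numbers, one from each matrix. The register must return to its initial state after each of them, since it is too small to keep any garbage. The next lemma does this with an error of second order. It is one round of amplitude amplification applied to an average of two unitaries, a construction taken from Hamiltonian simulation \cite{BCCKS15}.

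\begin{lemma}\label{lem:phase}
Let $P$ be unitary and let $\delta=\bra0P\ket0$ be real. With one more qubit, three controlled applications of $P$ or $P^{-1}$, and $O(1)$ fixed sparse steps one can implement a unitary $G$ with
\[\|G\ket0-e^{i\delta}\ket0\|\le2\delta^2.\]
\end{lemma}

\begin{proof}
With $H$ the Hadamard gate let
\[V=(H\otimes I)\big(\ket0\bra0\otimes I+i\ket1\bra1\otimes P\big)(H\otimes I).\]
Put $\ket\psi=V\ket0$ and $z=\langle0\ket\psi=(1+i\delta)/2$. Let $R=I-2\ket0\bra0$ and $G=-VRV^{-1}RV$. We have $R\ket\psi=\ket\psi-2z\ket0$ and $VRV^{-1}=I-2\ket\psi\bra\psi$. Therefore
\[G\ket0=2z\ket0-(4|z|^2-1)\ket\psi=(1+i\delta)\ket0-\delta^2\ket\psi.\]
The lemma follows from $|e^{i\delta}-1-i\delta|\le\delta^2/2$.
\qquad\end{proof}

The first identity in (\ref{eq:fourier}) now says that the phases add up to the desired bit, and the second says that the errors add up to very little.

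\begin{theorem}\label{thm:lookup}
Let $\kappa$ be an integer with $100\le\kappa\le\sqrt W$. There is a procedure on $w+3$ qubits which, given an address $y$ and a $\kappa$-code of a table $T$, finds $T(y)$ with probability at least $3/4$. It consists of $3\kappa W$ controlled applications of matrices $O_\tau^{\pm1}$, and of $O(\kappa wW)$ sparse steps, each of which is fixed or is a query to bits of $y$.

This remains true if each application of $O_\tau^{\pm1}$ is replaced by a contraction at distance at most $7W^{-2}$ from it.
\end{theorem}

\begin{proof}
Let $y=(a,b,c)$. Let $X^a$ map $\ket{e,j}$ to $\ket{e,j\oplus a}$ for $e\in\{0,1\}$ and $j\in Z$, and put
\[P_\tau=(-1)^{\tau\cdot c}X^aO_\tau X^b,\qquad \delta_\tau=\bra0P_\tau\ket0=(-1)^{\tau\cdot c}O_\tau[0a,0b].\]
Each shift is done by reading $w$ address bits, and the sign by at most $w$ queries. So a controlled $P_\tau^{\pm1}$ takes one controlled $O_\tau^{\pm1}$ and $O(w)$ sparse steps. By (\ref{eq:fourier}) and the definition of a code,
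\[\Big|\sum_\tau\delta_\tau-\frac{T(y)}\kappa\Big|\le\frac2W,\qquad
\sum_\tau\delta_\tau^2\le\Big(\frac1\kappa+2W^{-3/2}\Big)^2\le\frac2{\kappa^2}.\]

Let $G_\tau$ be obtained from $P_\tau$ by Lemma~\ref{lem:phase}, and let $G=(\prod_\tau G_\tau)^\kappa$. All factors are unitary, so their errors add, and
\[\|G\ket0-e^{iT(y)}\ket0\|\le2\kappa\sum_\tau\delta_\tau^2+\frac{2\kappa}W\le\frac4\kappa+\frac{2\kappa}W.\]

Prepare one more qubit in the state $(\ket0+\ket1)/\sqrt2$, and let it control $G$. Using the contractions changes the final vector by at most $3\kappa W\cdot7W^{-2}$. So this vector has distance at most $4/\kappa+23\kappa/W\le0.05$ from
\[\frac{\ket0+e^{iT(y)}\ket1}{\sqrt2}\otimes\ket0.\]
Measure the control qubit in the basis $(\ket0\pm i\ket1)/\sqrt2$ and output the sign. On the displayed state the result is $T(y)$ with probability $(1+\sin1)/2>0.92$. On the actual vector it is $T(y)$ with probability at least $(\sqrt{0.92}-0.05)^2>3/4$.
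\qquad\end{proof}

\subsection{Arbitrary functions}

\begin{theorem}\label{thm:all}
Every function $f:\{0,1\}^m\to\{0,1\}$ has a bounded error quantum branching program of size $O(m^22^{2m/3})$.
\end{theorem}

\begin{proof}
Adding at most two variables we may assume $m=3w$. Let $\kappa=4w$. By Lemma~\ref{lem:flat} there are $g,g'$ for which the table $T(a,b,c)=(-1)^{f(a,b,c)}g(a,c)g'(b,c)$ is $\kappa$-flat.

The program first stores the sign $g(a,c)g'(b,c)$ in one qubit. To do so it reads $(a,c)$ into $2w$ new qubits, flips the stored qubit if $g(a,c)=-1$, and then erases and releases the new qubits. It does the same for $(b,c)$ and $g'$. This takes $O(w)$ steps of dimension $O(W^2)$.

Then it runs the procedure of Theorem~\ref{thm:lookup}, with the matrices (\ref{eq:dil}) as fixed steps. These are $O(w^2W)$ steps of dimension $O(W)$. The product of the result and the stored sign is $(-1)^{f(y)}$ with probability at least $3/4$. The size is $O(w^2W^2)$.
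\qquad\end{proof}

\begin{corollary}
For almost all functions on $m$ variables there is a size gap of $\Omega(2^{m/3}/m^3)$ between bounded error quantum and probabilistic branching programs.
\end{corollary}

\section{Explicit functions}

The programs of Theorem~\ref{thm:all} keep the table in the amplitudes of dense steps. We now take the matrices from the input instead. All steps in this section are sparse.

\subsection{Applying a matrix that is part of the input}

For $q\ge1$ let $\omega_0=2^{-q}$ and $\omega_r=2^{r-1-q}$ for $1\le r\le q$. These weights sum to 1. We let a bit string $u_0\ldots u_q$ represent the number
\[2^{q-1}\sum_{r=0}^q\omega_r(-1)^{u_r}.\]
This is an affine function of the bits with integer coefficients. Its values are exactly the integers of absolute value at most $2^{q-1}$. Let $L=W^4$. Integers in $[-L,L]$ are represented with $q=4w+1$.

\begin{definition}
An integer $2W\times2W$ matrix $M$ with entries in $[-L,L]$ is admissible if all entries of $M\tr M-L^2I$ lie in $[-W^5,W^5]$.
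\end{definition}

\begin{lemma}\label{lem:round}
Let $O$ be orthogonal. If the entries of $M$ are integers in $[-L,L]$ and differ from those of $LO$ by at most $1$, then $M$ is admissible.
\end{lemma}

\begin{proof}
With $M=LO+\Delta$ we have $M\tr M-L^2I=L(O\tr\Delta+\Delta\tr O)+\Delta\tr\Delta$. By the Cauchy--Schwarz inequality every entry has absolute value at most $2L\sqrt{2W}+2W\le W^5$.
\qquad\end{proof}

The next lemma is an instance of oblivious amplitude amplification \cite{BCCKS14}. It is important that the auxiliary subregisters are released at the end, so that the register is small again when the address is read.

\begin{lemma}\label{lem:apply}
For every admissible $M$ there is an orthogonal $O$ with $\|O-M/L\|\le2W^{-2}$, so that the following holds. There are procedures, not depending on $M$, that query the bits of $M$ and apply contractions at distance at most $7W^{-2}$ from $O$ and from $O^{-1}$. Each takes $O(wW)$ sparse steps, during which the dimension of the register is larger by a factor $O(wW)$.
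\end{lemma}

\begin{proof}
Let $D=2W$ and $\epsilon=2W^{-2}$, and let $M/L=\sum_is_i\ket{u_i}\bra{v_i}$ be a real singular value decomposition. Admissibility gives $|s_i^2-1|\le DW^5/L^2=\epsilon$, hence $|s_i-1|\le\epsilon$. Take $O=\sum_i\ket{u_i}\bra{v_i}$.

Let $\theta=\pi/(4D+2)$ and $\gamma=D\sin\theta<1$. To the subregister $\ket k$ on which $O$ is to act we append three subregisters. With $O(w)$ sparse steps we can apply to these a fixed unitary $F$ with
\[F\ket0=\Big(\frac1{\sqrt D}\sum_j\ket j\Big)\otimes\Big(\sum_{r=0}^q\sqrt{\omega_r}\,\ket r\Big)\otimes\big(\gamma\ket0+\sqrt{1-\gamma^2}\,\ket1\big),\]
acting separately on the three factors. Define a unitary $U$ as follows. Apply $F$. In basis state $\ket{k,j,r,e}$ query bit $r$ of $M[j,k]$. Swap $k$ and $j$. Undo $F$ on the first two of the appended subregisters. Then
\[\bra{j,0}U\ket{k,0}=\frac\gamma D\cdot\frac{M[j,k]}L=\sin\theta\cdot\frac{M[j,k]}L.\]

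Let $\Pi$ project the appended subregisters on $\ket0$, and let $R=I-2\Pi$. The procedure applies $(-URU^{-1}R)^DU$ and releases the appended subregisters.

To analyze it put $\ket{\psi_i}=U\ket{v_i,0}$ and $\theta_i=\arcsin(s_i\sin\theta)$. Then
\[\Pi\ket{\psi_i}=\sin\theta_i\ket{u_i,0},\qquad U\Pi U^{-1}\ket{u_i,0}=\sin\theta_i\ket{\psi_i}.\]
So on the plane spanned by $\ket{u_i,0}$ and $\ket{\psi_i}$ the operators $\Pi$ and $U\Pi U^{-1}$ are the projections on these two vectors. There $-URU^{-1}R$ is the Grover rotation by the angle $2\theta_i$. Hence the procedure applies the contraction
\[\sum_i\sin((2D+1)\theta_i)\ket{u_i}\bra{v_i}.\]
Since $(2D+1)\theta=\pi/2$ and $|\theta_i-\theta|\le2\epsilon\theta$, its distance from $O$ is at most $\pi\epsilon\le7W^{-2}$. For $O^{-1}=O\tr$ use $M\tr$, which has the same singular values.
\qquad\end{proof}

\subsection{A function with a polynomial gap}

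The lookup needs a flat table, but we want a total function. So the input contains a certificate, an idea familiar from cheat sheets in query complexity \cite{ABK16}. Our certificate can be checked without reading the address. As in Andreev's function \cite{A87}, each address bit is a parity of many variables.

\begin{definition}
Let $\kappa$ be the least power of two with $\kappa\ge4w$. The certified lookup function $CL_{w,K}$ receives
\begin{remunerate}
\item bits $t_y$ for $y\in Z^3$, which define the table $T(y)=(-1)^{t_y}$ and its matrices $A_\tau$,
\item for each $\tau\in Z$ integer $2W\times2W$ matrices $M_\tau$ and $E_\tau$, with entries in $[-L,L]$ and in $[-W^5,W^5]$ respectively,
\item addresses $y^1,\ldots,y^K\in Z^3$.
\end{remunerate}
The input is consistent if for all $\tau,a,b$
\begin{equation}\label{eq:check}
M_\tau\tr M_\tau=L^2I+E_\tau,\qquad M_\tau[0a,0b]=\frac L{\kappa W}A_\tau[a,b].
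\end{equation}
On consistent inputs the function value is $t_{y^1\oplus\cdots\oplus y^K}$. On all other inputs it is $0$.
\end{definition}

Note that $L/(\kappa W)$ is an integer. The function has $\Theta(w(W^3+K))$ variables and is computable in polynomial time.

\begin{theorem}\label{thm:clupper}
$CL_{w,K}$ has a bounded error quantum branching program of size $O(w^4W^4+w^2KW^2)$ in which all steps are sparse.
\end{theorem}

\begin{proof}
The program first tests consistency. Condition (\ref{eq:check}) consists of $O(W^3)$ equations. Each says that an integer polynomial in the input bits vanishes. This polynomial has degree at most 2, has $O(w^2W)$ monomials, and takes values of absolute value at most $4W^9$. Since ${\rm lcm}(1,\ldots,r)\ge2^{r-1}$, it suffices to test the equation modulo every integer from $2$ to $9w+4$.

For one equation and one modulus append a counter modulo that number and two qubits. For each monomial read its variables, add its value to the counter, and erase the variables. Then release the counter and the qubits. This takes $O(w^2W)$ steps of dimension $O(w)$. All tests together have size $O(w^4W^4)$. They reject an inconsistent input with certainty, and a consistent input passes them with certainty.

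On a consistent input every $M_\tau$ is admissible. By (\ref{eq:check}) the orthogonal matrices given by Lemma~\ref{lem:apply} are a $\kappa$-code of $T$. We run the procedure of Theorem~\ref{thm:lookup} with $y=y^1\oplus\cdots\oplus y^K$.

There are $O(wW)$ matrix applications. By Lemma~\ref{lem:apply} each takes $O(wW)$ steps of dimension $O(wW^2)$, so together they have size $O(w^3W^4)$. There are $O(w^2W)$ other steps, all of dimension $8W$. A query to bits of $y$ is replaced by $K$ consecutive queries, one to each $y^k$. These steps have total size $O(w^2KW^2)$.
\qquad\end{proof}

\begin{theorem}\label{thm:cllower}
With bounded error, $CL_{w,K}$ needs probabilistic branching programs of size $\Omega(KW^3/w)$, and quantum branching programs of size $\Omega(K\sqrt{W^3/w})$.
\end{theorem}

\begin{proof}
Let $T$ be a $\kappa$-flat table. Take $O_\tau$ from (\ref{eq:dil}), and obtain $M_\tau$ by rounding the entries of $LO_\tau$ to the nearest integers. The upper left block is already integral and does not change. By Lemma~\ref{lem:round} the entries of $E_\tau=M_\tau\tr M_\tau-L^2I$ lie in the allowed range. So $T$ is part of a consistent input.

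Let $S_k$ be the set of variables of $y^k$, and set the other addresses to zero. Then every $\kappa$-flat table appears as a function on $S_k$. By Lemma~\ref{lem:flat} at least half of all tables are $\kappa$-flat. So by Fact~\ref{f:sauer} the VC-dimension is at least $W^3/2$ for each $k$. Now apply Theorems~\ref{thm:plower} and~\ref{thm:qlower}.
\qquad\end{proof}

Choosing $K=W^3$ gives $N=\Theta(wW^3)$ variables and the following result.

\begin{corollary}\label{cor:gap}
There is an explicit total function on $N$ variables that has bounded error quantum branching programs with $O(N^{5/3}\log N)$ nodes and edges, while its bounded error probabilistic branching programs need $\Omega(N^2/\log^3N)$ nodes. Its quantum size is at least $\Omega(N^{3/2}/\log^2N)$.
\end{corollary}

\subsection{Indirect storage access}

We now show that a polynomial gap does not require a certificate in the input. If the table is cut into small pieces, then the program can afford to compute the matrices by itself.

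The function $ISA$ has inputs $U,X,Y$, where $X$ and $Y$ have $n$ bits each. The pointer $U$ selects one of the $n/\log n$ blocks of length $\log n$ in $X$. This block $X_U$ is an index into $Y$, and the output is $Y_{X_U}$.

\begin{theorem}\label{thm:isa}
There is a $\delta>0$ so that $ISA$ has bounded error quantum branching programs of size $O(n^{2-\delta})$. Its bounded error probabilistic branching programs have size $\Omega(n^2/\log^2n)$.
\end{theorem}

\begin{proof}
Each block of $X$ has VC-dimension $n$, since $U$ can point to it and $Y$ is arbitrary. So Theorem~\ref{thm:plower} gives the lower bound.

For the upper bound let $w\le(\log n)/3$ be even and let $\kappa=\sqrt W$. Write $X_U=(y_0,y)$ with $y\in Z^3$. For each value of $y_0$ the corresponding $W^3$ bits of $Y$ form a table $T$. We first assign a mask and matrices to each such table.

Identify $Z^3$ with the field $GF(2^{3w})$. For a seed $s=(s_0,\ldots,s_{15})$ of field elements let $g_s(y)$ be $-1$ if the first bit of $\sum_is_iy^i$ is 1, and $1$ otherwise. For a random seed these signs are uniform and $16$-wise independent. Let
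\[\Phi(s)=\sum_\tau{\rm trace}\big((A_\tau\tr A_\tau)^8\big),\]
where the matrices belong to the table $Tg_s$. This is a polynomial of degree 16 in the entries of that table, so its mean is the same as for a uniformly random table. By the tail bound in Lemma~\ref{lem:flat} the mean is $O(W^2(wW)^{16})$. Hence there is a seed with $\Phi(s)\le W^{20}$, and we let $s$ be the first one.

For this seed $\|A_\tau\|\le W^{5/4}$, so in (\ref{eq:dil}) we have $\|B\|\le W^{-1/4}$. Replace $\sqrt{1-x}$ in (\ref{eq:dil}) by its Taylor polynomial of degree 10. This changes each entry by at most $W^{-11/2}$. Multiply by $L$ and round to the nearest integers to get $M_\tau$. The upper left block is exactly $LA_\tau/(\kappa W)$, and $M_\tau$ is admissible by Lemma~\ref{lem:round}. So Lemma~\ref{lem:apply} yields a $\kappa$-code of $Tg_s$.

There are $W^{48}$ seeds. Each $\Phi(s)$, and for a given seed each matrix entry before rounding, is a sum of $W^{O(1)}$ monomials of constant degree in the entries of $T$, with dyadic coefficients of $O(w)$ bits. Iterated addition, comparison, and selection have logarithmic depth. So every bit of $s$ and of the $M_\tau$ is computed from $T$ by a circuit of depth $O(w)$. By Barrington's theorem \cite{B89} it has a permutation branching program of width 5 and length $W^{O(1)}$.

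A query to such a bit is simulated by running this program on an appended subregister, applying the sign, and running the program backwards. Different basis states may run different programs, padded to the same length. This takes $W^{O(1)}$ steps and enlarges the dimension by a constant factor.

A query to bits of $X_U$ is simulated by reading $U$ into an appended subregister, querying $X$, and erasing $U$. If the register has dimension $\Delta$, this takes $O(\Delta n)$ nodes.

The program now works as follows.
\begin{remunerate}
\item It reads $y_0$ and keeps it to the end. This takes $O(\log n)$ queries to $X_U$ at dimension $n/W^3$.
\item It stores $g_s(y)$ in one qubit. The bit in question is a parity of $w^{O(1)}$ monomials, each a product of one bit of $s$ and at most 15 bits of $y$. So this takes $w^{O(1)}$ queries to $s$ and to $X_U$ at dimension $O(n/W^3)$.
\item It finds $T(y)g_s(y)$ by Theorem~\ref{thm:lookup} and Lemma~\ref{lem:apply}, and multiplies by the stored sign. This involves $O(wW^{3/2})$ queries to $X_U$ at dimension $O(n/W^2)$.
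\end{remunerate}
The queries to $X_U$ take $n^2W^{-1/2}(\log n)^{O(1)}$ nodes in all. The remaining steps take $O(nW^C)$ nodes for an absolute constant $C\ge3$. Choosing $W=\Theta(n^{1/(C+1)})$ proves the theorem.
\qquad\end{proof}

So the lower bound $\Omega(n^2/\log n)$ for quantum formulae computing $ISA$ \cite[Corollary 6.11]{K07} has no near-quadratic analogue for branching programs.

\section{Circuit depth}

In this section quantum circuits consist of gates on at most two qubits. They receive one copy of each input bit, may use auxiliary qubits in state $\ket0$, and measure one output qubit. Probabilistic circuits have arbitrary gates of fan-in two and may read arbitrarily correlated random bits. A probabilistic circuit of depth $D$ unfolds into a distribution on formulae of size at most $2^D$, that is, into a strong probabilistic formula.

We use Theorems 3.5 and 6.9 of \cite{K07}. The generalized quantum formulae considered there are trees of quantum channels with fan-in two and wires of one qubit, whose leaves may also read an unentangled mixed state.

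\begin{fact}\label{f:klauck}
Let $f$ have disjoint sets of variables $S_1,\ldots,S_K$ with $R^{pub}(f_{S_i})\ge r$ for all $i$, where $r$ exceeds a suitable constant. With bounded error, strong probabilistic formulae for $f$ have size $\Omega(Kr)$, and generalized quantum formulae for $f$ have size $\Omega(Kr/\log r)$.
\end{fact}

The following function and its lower bound are due to Gavinsky \cite{G26}.

\begin{fact}\label{f:gav}
Let Alice hold a $d\times d$ matrix $M$ and let Bob hold vectors $u,z$ of length $d$, all over $GF(2)$. Let $F_d(M;u,z)=1$ if and only if $(M+M\tr)u=z$ and $u\tr Mu=0$. Then $R^{pub}(F_d)=\Omega(d^2)$.
\end{fact}

Gavinsky also gives a quantum protocol for $F_d$ with $O(d)$ qubits. We show that both players of that protocol together can be implemented in almost no more depth than it takes to reach all inputs.

\begin{theorem}\label{thm:depth}
There are explicit total functions on $N$ variables with the following properties, where all computations have bounded error.
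\begin{remunerate}
\item The first function has quantum circuits of size $O(N)$ and depth $\log N+O(1)$. It needs probabilistic depth at least $(4/3)\log N-O(1)$, and generalized quantum formulae of size $\Omega(N^{4/3}/\log N)$.
\item The second function has quantum circuits of size $O(N)$ and depth $\log N+O(1)$ that use a fixed entangled state on $O(N)$ qubits. It needs probabilistic depth at least $(3/2)\log N-O(1)$, and generalized quantum formulae of size $\Omega(N^{3/2}/\log N)$.
\end{remunerate}
\end{theorem}

\begin{proof}
Let $d$ and $K$ be powers of two, and consider
\[F_d(M;\,u^1\oplus\cdots\oplus u^K,\,z^1\oplus\cdots\oplus z^K),\]
a function of $N=d^2+2dK$ variables. Take the pairs $(u^k,z^k)$ as the sets $S_k$. By Facts~\ref{f:klauck} and~\ref{f:gav} the function needs probabilistic depth at least $\log(Kd^2)-O(1)$, and generalized quantum formulae of size $\Omega(Kd^2/\log d)$.

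Let $u,z$ be the two sums. Following \cite{G26} let
\[\ket M=2^{-d/2}\sum_x(-1)^{x\tr Mx}\ket x,\qquad P\ket x=(-1)^{z\cdot x}\ket{x\oplus u}.\]
Then $\bra MP\ket M$ is $(-1)^{u\tr Mu}$ if $z=(M+M\tr)u$, and $0$ otherwise.

We parallelize commuting gates with the help of cat states $(\ket{0^d}+\ket{1^d})/\sqrt2$, as in \cite{MN01}. A tree of controlled NOT gates of depth $\log d$ maps $\ket{e^d}$ to $\ket{e0^{d-1}}$ for $e\in\{0,1\}$. We call this \emph{collapsing}. The inverse tree prepares a cat state in depth $\log d+1$.

The circuit uses $d+1$ cat states. Let $x_{ij}$ be qubit $j$ of the $i$th of them.
\begin{remunerate}
\item For $i<j\le d$ apply the phase $(-1)^{(M_{ij}+M_{ji})x_{ij}x_{ji}}$, and for $i\le d$ the phase $(-1)^{M_{ii}x_{ii}}$. These operations act on disjoint sets of at most four qubits, so they take depth $O(1)$.
\item Collapse the first $d$ cat states. The qubits $x_{11},\ldots,x_{d1}$ are now in the state $\ket M$.
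\item In parallel with everything so far compute $u$ and $z$ in depth $\log K$.
\item $P$ is a tensor product of one-qubit operators, the $i$th of which depends on $u_i,z_i$ only. Apply this operator to $x_{i1}$, controlled by $x_{d+1,i}$, for all $i$ at once. This takes depth $O(1)$.
\item Collapse the last cat state and apply a Hadamard gate to its first qubit.
\end{remunerate}
That qubit is then 0 with probability $(1+\bra MP\ket M)/2$. This is 1 if the function value is 1, and at most $1/2$ otherwise. We copy the input once, run two such circuits side by side, and accept if both qubits are 0. The error is at most $1/4$ and the size is $O(N)$.

If the circuit prepares the cat states itself, its depth is $\max\{2\log d,\log K\}+\log d+O(1)$. Taking $K=d^2$ gives $N=\Theta(d^3)$ and the first statement. If the cat states are given, the depth is $\max\{\log d,\log K\}+\log d+O(1)$. Taking $K=d$ gives $N=3d^2$ and the second statement.
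\qquad\end{proof}

In particular quantum circuits of depth $D$, unlike classical ones, cannot in general be unfolded into formulae of size $O(2^D)$.

\section{Conclusions}

The VC-dimension form of the Ne\v ciporuk bound does not distinguish quantum from probabilistic formulae, but it does distinguish the two kinds of branching programs. A classical program can pass only $O(\log h)$ bits about the rest of the input to each of $h$ nodes that read an address. A quantum program can pass about $\sqrt h$ bits to each of them. This leads to polynomial gaps for almost all functions and for explicit total functions. For circuits, the gap between quantum and classical one-way communication turns into a constant factor in depth.

The following questions are not settled here.
\begin{remunerate}
\item The quantum size of almost all functions on $m$ variables lies between $2^{m/2}$ and $2^{2m/3}$, up to factors polynomial in $m$. What is the right exponent?
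\item What is the quantum branching program size of $ISA$? It lies between $n^{3/2-o(1)}$ and $n^{2-\delta}$.
\item Is there an explicit function with a polynomial gap against randomized branching programs that may contain cycles?
\item Can the factor $3/2$ in Theorem~\ref{thm:depth} be reached without a given entangled state?
\item Does the Ne\v ciporuk bound hold for quantum formulae of fan-out one whose leaves share an entangled state?
\end{remunerate}

\end{document}
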